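\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\gb}{\bar g}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\grad}{grad}

\title[Self-dual Einstein Hermitian metrics]{A short proof of the
classification of self-dual Einstein Hermitian four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local classification, due to Apostolov and
Gauduchon, of self-dual Einstein four-manifolds with a positively oriented
Hermitian structure. It rests on one identity, by which self-duality amounts
to an explicit function being a Killing potential of the conformal K\"ahler
metric. In the generic case the classification then reduces to the equation
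$x\beta''=\beta'$, and the same computation proves existence.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to determine, by an elementary argument, the
local form of every Einstein Hermitian $4$-manifold $(M,g,J)$ whose
anti-self-dual Weyl tensor $W^-$ vanishes for the orientation of $J$.

The answer was found by V.~Apostolov and P.~Gauduchon \cite{AG}. There are
three kinds of such metrics:
\begin{enumerate}
\item[(i)] real and complex space forms;
\smallskip
\item[(ii)] metrics of cohomogeneity one, whose study goes back to
A.~Derdzi\'nski \cite{de};
\smallskip
\item[(iii)] an explicit family with three parameters, all of whose members
admit two commuting Killing fields.
\end{enumerate}
Their main theorem \cite[Th.~2 and Lemma~3]{AG} is the description of the
third class. To obtain it they prolong the equations to a closed Frobenius
system and integrate that system; the second Killing field appears only at
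the end. They treat the second class separately, using the Toda and
Gibbons--Hawking reductions.

Unless $g$ has constant curvature, it is conformal to a self-dual K\"ahler
metric $\gb$, by the Riemannian Goldberg--Sachs theorem and the work of
Derdzi\'nski \cite{De}. Any classification of self-dual K\"ahler surfaces
therefore gives another proof, and several are available. R.~Bryant
\cite{Br} prolongs the structure equations of Bochner-flat K\"ahler metrics
in all dimensions. He finds that the symmetric functions of the normalized
Ricci tensor are Killing potentials, and writes the metric in these
coordinates. The shortest proof known to us is that of Apostolov, Calderbank
and Gauduchon \cite{ACG}. They deduce from the Bianchi identity that the
Ricci form is a hamiltonian $2$-form, classify K\"ahler surfaces with such a
form by using its eigenvalues as coordinates, and compute the curvature of
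the resulting normal forms; see \cite{BR} for an extension to all dimensions
and signatures. A third route, opened by Webster \cite{We} and recently
streamlined by Kol\'a\v r, Schmalz and Sykes \cite{KSS}, goes through the
Chern--Moser theory of spherical CR manifolds.

All these works cover more than the Einstein problem. Our point is that the
Einstein equation makes their machinery unnecessary. Normalize $\gb$ so that
$g=x^{-2}\gb$, where $x$ is the scalar curvature of $\gb$. Let $s$ be the
scalar curvature of $g$, and define a function $\mu$ by
\[
|dx|^2_{\gb}=2x\mu-\tfrac1{12}(x^3+s).
\]
Without assuming self-duality, the usual formula for the Hessian of the
squared length of a Killing field gives
\[
x\,\nabla d\mu(Z,Z)=\ip{W^-(X\wedge Z),X\wedge Z},
\qquad X=\grad_{\gb}x,
\]
for all $Z$ of type $(1,0)$. Where $dx\ne0$, the right-hand side determines
$W^-$. Thus \emph{$g$ is self-dual if and only if $\mu$ is a Killing
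potential}. In one direction this produces the second Killing field at the
outset. In the other, it shows that the metrics we arrive at are self-dual,
with no computation of their Weyl tensor. What remains is the Einstein
equation, which can be solved in a few lines because $|dx|^2_{\gb}$ is a
known polynomial in $x$ and $\mu$.

The function $\mu$ is not new: it appears in \cite[Rem.~3]{AG}, as a
by-product of the classification, and it is Bryant's second potential up to
an affine change. We also use the momentum coordinates of Guillemin and Abreu
\cite{Gu,Ab} and the Ansatz of Calabi \cite{Ca}. Formula \eqref{hess} below
is a coordinate-free relative of the expression of toric K\"ahler curvature
by second derivatives of the Gram matrix of the Killing fields \cite{Do}.
What we have not found elsewhere is the displayed identity and the proof built
on it.

\smallskip
The note is arranged as follows.

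\smallskip
Section 1 contains the preliminaries. Apart from textbook formulae, the only
result we quote is Proposition \ref{gs}. It predates \cite{AG}, does not
involve self-duality, and is also needed by each of the proofs above.

\smallskip
Section 2 opens with the identity and its first consequences. The metrics of
cohomogeneity one are determined in Section 2.1 (Theorem \ref{one}), and the
generic ones in Section 2.2 (Theorem \ref{two}). The final Lemma
\ref{dictionary} recovers the exact formulae of \cite{AG}. We do not discuss
the results of that paper on hyperhermitian structures and quaternionic
quotients.

\section{Einstein Hermitian metrics and Killing potentials}

\subsection{K\"ahler surfaces}

Manifolds are connected, of real dimension four, and oriented by their complex
structure. For a K\"ahler metric $\gb=\ip{\cdot,\cdot}$ we write $\omega$,
$\nabla$, $R$, $r$, $\sigma$ for the K\"ahler form, the Levi-Civita
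connection, the curvature, the Ricci tensor and the scalar curvature. We set
$\Delta=\operatorname{tr}\nabla d$ and $d^cu=-du\circ J$. Gradients and norms
refer to $\gb$, and tensors are extended complex multilinearly. For
orthonormal $U,V$, the bivector $U\wedge V$ has norm one and $R(U,V,V,U)$ is
the sectional curvature. We abbreviate $\ip{W^\pm\xi,\xi}$ to $W^\pm(\xi)$.
Recall that $W^+=\frac\sigma8\,\omega\otimes\omega-\frac\sigma{12}\,{\rm Id}$
on $\Lambda^+M$; in particular $W^+$ has eigenvalue $\sigma/6$ on $\omega$.
See \cite{Be} for this and the other standard formulae.

Throughout, $Z$ denotes a vector of type $(1,0)$. A real function $u$ is a
\emph{Killing potential} if $J\grad u$ is a Killing field. Equivalently,
$\nabla du$ is $J$-invariant, that is, $\nabla du(Z,Z)=0$ for all $Z$. The
flows of $\grad u$ and $J\grad u$ then preserve $J$, and Bochner's formula
reads
\begin{equation}\label{bochner}
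d\Delta u=-2\,r(\grad u,\cdot).
\end{equation}
A Killing field which vanishes on a non-empty open set vanishes identically.

\subsection{The Einstein equation}

The following statement combines the Riemannian Goldberg--Sachs theorem
\cite{PB,AG0} with \cite[Prop.~5]{De}.

\begin{prop}\label{gs}
Let $(M,g,J)$ be an Einstein Hermitian $4$-manifold with $W^+\not\equiv0$.
Then the K\"ahler form of $(g,J)$ is an eigenform of $W^+$ for a simple,
nowhere vanishing eigenvalue $\kappa/6$, and $(\kappa^{2/3}g,J)$ is K\"ahler.
\end{prop}

Put $x=\kappa^{1/3}$ (the real cube root) and $\gb=x^2g$. Since the
eigenvalues of $W^+$ for $\gb$ are $x^{-2}$ times those for $g$, we have
$\sigma=\kappa/x^2=x$. We now write the Einstein equation in terms of $\gb$.

\begin{lemma}\label{einstein}
Let $\gb$ be a K\"ahler metric, $x$ a nowhere vanishing function and $s$ a
constant. Define $y$ and $\mu$ by
\begin{equation}\label{mu}
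y=|dx|^2=2x\mu-\tfrac1{12}(x^3+s).
\end{equation}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $g=x^{-2}\gb$ is Einstein with scalar curvature $s$, and
$\sigma=x$;
\item[(ii)] the two equations below hold:
\end{enumerate}
\begin{align}
\Delta x&=4\mu-\tfrac13x^2,\label{E1}\\
x\,r+2\nabla dx&=\bigl(2\mu+\tfrac1{12}x^2\bigr)\gb.\label{E2}
\end{align}
In this case $x$ is a Killing potential.
\end{lemma}

\begin{proof}
The Ricci tensor of $g$ is
$r+2x^{-1}\nabla dx+(x^{-1}\Delta x-3x^{-2}y)\gb$. By \eqref{mu}, it equals
$\frac s4g$ if and only if
\[
x\,r+2\nabla dx=\bigl(6\mu-\tfrac14x^2-\Delta x\bigr)\gb .
\]
The trace of this equation is $x\sigma=24\mu-x^2-6\Delta x$, so that, when it
holds, $\sigma=x$ is equivalent to \eqref{E1}. Given \eqref{E1}, the equation
is \eqref{E2}. Finally, \eqref{E2} shows that $\nabla dx$ is $J$-invariant,
since $r$ is.
\end{proof}

\section{The self-dual case}

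The whole argument depends on the next lemma.

\begin{lemma}\label{key}
Assume the conditions of Lemma \ref{einstein}, and let $X=\grad x$. Then
\begin{equation}\label{identity}
x\,\nabla d\mu(Z,Z)=W^-(X\wedge Z).
\end{equation}
If $g$ is self-dual, $\mu$ is therefore a Killing potential. Conversely, if
$\mu$ is a Killing potential and $dx$ has no zero, $g$ is self-dual.
\end{lemma}

\begin{proof}
Like any Killing field, $K=JX$ satisfies
\[
\tfrac12\nabla d|K|^2(Z,Z)=\ip{\nabla_ZK,\nabla_ZK}-R(K,Z,Z,K).
\]
As $\nabla K$ commutes with $J$, the vector $\nabla_ZK$ is of type $(1,0)$,
hence null. Moreover $R(JX,Z,Z,JX)=R(X,JZ,JZ,X)=-R(X,Z,Z,X)$. Thus
\begin{equation}\label{hess}
\nabla dy(Z,Z)=2R(X,Z,Z,X).
\end{equation}

Write $R$ as the sum of $W^+$, $W^-$ and the Kulkarni--Nomizu product of
$\gb$ with $S=\frac12(r-\frac\sigma6\gb)$. Since $\ip{Z,Z}=S(Z,Z)=0$, the
last term contributes $-2S(X,Z)\,dx(Z)$ to $R(X,Z,Z,X)$. We have
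$\omega(X,Z)=-i\,dx(Z)$, and the self-dual part of $X\wedge Z$ has square
$\frac12\ip{X\wedge Z,X\wedge Z}=-\frac12dx(Z)^2$. Hence
$W^+(X\wedge Z)=(-\frac\sigma8+\frac\sigma{24})\,dx(Z)^2$, and
\[
R(X,Z,Z,X)=W^-(X\wedge Z)+\tfrac\sigma{12}\,dx(Z)^2-r(X,Z)\,dx(Z).
\]
Here $\sigma=x$, and $r(X,\cdot)=\frac x3dx-2d\mu$ by \eqref{bochner} and
\eqref{E1}. So \eqref{hess} becomes
\[
\nabla dy(Z,Z)=2W^-(X\wedge Z)+4\,dx(Z)\,d\mu(Z)-\tfrac x2\,dx(Z)^2 .
\]
On the other hand, differentiating \eqref{mu} twice and using
$\nabla dx(Z,Z)=0$ gives
\[
\nabla dy(Z,Z)=2x\,\nabla d\mu(Z,Z)+4\,dx(Z)\,d\mu(Z)-\tfrac x2\,dx(Z)^2 .
\]
This proves \eqref{identity}.

For the converse, take an orthonormal frame $e_1=X/|X|$, $e_2=Je_1$, $e_3$,
$e_4=Je_3$. The anti-self-dual parts of $e_1\wedge e_j$, $j=2,3,4$, are
orthogonal and of equal length, so $W^-$ is represented by the real,
symmetric, trace-free matrix $w_{jk}=\ip{W^-(e_1\wedge e_j),e_1\wedge e_k}$.
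For $Z=\zeta_1(e_1-ie_2)+\zeta_2(e_3-ie_4)$,
\[
W^-(e_1\wedge Z)=-w_{22}\zeta_1^2-2i(w_{23}-iw_{24})\zeta_1\zeta_2
+(w_{33}-w_{44}-2iw_{34})\zeta_2^2 .
\]
If this vanishes for all $Z$, then all the $w_{jk}$ vanish.
\end{proof}

From now on, $(M,g,J)$ is a self-dual Einstein Hermitian $4$-manifold with
scalar curvature $s$ which is \emph{not locally symmetric}. Then
$W^+\not\equiv0$, for otherwise $g$ would have constant curvature. So $x$,
$\gb$, $y$ and $\mu$ are defined on $M$, and Lemmas \ref{einstein} and
\ref{key} apply. The function $x$ is not constant, for otherwise $g$ would be
K\"ahler--Einstein with $W^-=0$, that is, a complex space form. Note that $x$
and $\mu$ are invariants of the metric $g$.

\begin{prop}\label{fields}
The vector fields $K=J\grad x$ and $L=J\grad\mu$ commute and are Killing
fields of both $\gb$ and $g$ on the whole of $M$. Either
$dx\wedge d\mu\neq0$ on a dense open set, or $\mu$ is an affine function
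of $x$.
\end{prop}

\begin{proof}
Both fields preserve $\gb$ and $J$. They therefore preserve $x=\sigma$, hence
also $g$ and $K$. Since $K\not\equiv0$, the set where $dx\ne0$ is dense. If
$dx\wedge d\mu$ vanishes on a non-empty open set, then on a smaller one
$dx\neq0$ and $\mu=\varphi(x)$. There
$0=\nabla d\mu(Z,Z)=\varphi''\,dx(Z)^2$, so $\varphi'$ is a constant. The
Killing field $L-\varphi'K$ vanishes on an open set, hence on $M$.
\end{proof}

\subsection{Metrics of cohomogeneity one}

We say that $g$ is of \emph{cohomogeneity one} if, on a dense open set, it
admits local isometric actions with three-dimensional orbits.

\begin{theo}\label{one}
Let $(M,g,J)$ be a self-dual Einstein Hermitian $4$-manifold which is not
locally symmetric. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $g$ is of cohomogeneity one;
\item[(ii)] $\mu$ is an affine function of $x$;
\item[(iii)] on a dense open set, $g$ is locally of the form
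\end{enumerate}
\begin{equation}\label{calabi}
\begin{gathered}
g=\frac1{x^2}\Bigl(\frac{dx^2}{y}+y\,\theta^2+w\,g_\Sigma\Bigr),\\
y=\tfrac1{12}(x-x_0)(c-x^2),\qquad w=\eps(x-x_0).
\end{gathered}
\end{equation}
Here $x_0$, $c$ and $\eps=\pm1$ are constants, $g_\Sigma$ is a metric of
constant curvature $\frac\eps{12}(c-x_0^2)$ and area form $\omega_\Sigma$ on
a surface $\Sigma$, and $\theta=dt+\alpha$ for a $1$-form $\alpha$ on
$\Sigma$ with $d\alpha=\eps\,\omega_\Sigma$.

Conversely, wherever $x\ne0$, $y>0$ and $w>0$, the metric \eqref{calabi} is
self-dual Einstein Hermitian, with $\kappa=x^3$ and $s=cx_0$.
\end{theo}

\begin{proof}
(i) $\Rightarrow$ (ii). The invariants $x$ and $\mu$ are constant along the
orbits. So $dx\wedge d\mu=0$, and Proposition \ref{fields} applies.

\smallskip
(ii) $\Rightarrow$ (iii). Write $24\mu=x_0x+c$, so that
$12y=-x^3+x_0x^2+cx-s$, and work near a point where $dx\neq0$. Let
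$\D={\rm span}\{X,K\}$ and $\theta=d^cx/y$. The Hessian $\nabla dx$ is
$J$-invariant and $\nabla dx(X,\cdot)=\frac12y'dx$. It therefore has
eigenvalue $\frac12y'$ on $\D$ and a single eigenvalue $\nu$ on $\D^\perp$.
Equation \eqref{E1} is equivalent to
\begin{equation}\label{nu}
2\nu=4\mu-\tfrac13x^2-y'=\tfrac1{12}(c-x^2).
\end{equation}
Write $\gb=dx^2/y+y\theta^2+\gamma$, where $\gamma$ is the part of $\gb$ on
$\D^\perp$. The flows of $X$ and $K$ preserve $J$, $\D$ and the foliation by
level sets of $x$, hence also $\D^\perp$. Thus $\mathcal L_K\gamma=0$ and
$\mathcal L_X\gamma=2\nu\gamma$. If $w(x)>0$ solves $yw'=2\nu w$, then
$\gamma/w$ descends to a metric $g_\Sigma$ on the local leaf space $\Sigma$
of $\D$, and $\omega=dx\wedge\theta+w\,\omega_\Sigma$. Now
\begin{equation}\label{ddc}
d(y\theta)=dd^cx=2\nabla dx(J\cdot,\cdot)
=y'\,dx\wedge\theta+2\nu w\,\omega_\Sigma
\end{equation}
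gives $d\theta=w'\omega_\Sigma$, whence $w''=0$. By \eqref{nu}, $w'\neq0$, so
we may rescale $w$ to have $w'=\eps=\pm1$. Comparing coefficients in
$\eps y=\frac1{12}(c-x^2)w$, we find $w=\eps(x-x_0)$, $s=cx_0$, and the
stated form of $y$.

It remains to find the Gauss curvature $k$ of $g_\Sigma$. If $\zeta$ is a
holomorphic coordinate on $\Sigma$, the $(2,0)$-form
$(dx/y+i\theta)\wedge d\zeta$ is closed, and its squared norm is a constant
multiple of $|d\zeta|^2_\Sigma/wy$. The Ricci form of $\gb$ is therefore
\[
k\,\omega_\Sigma-\tfrac12dd^c\log(wy)=k\,\omega_\Sigma-\tfrac12d(P\theta),
\qquad P=\frac{(wy)'}{w}=\tfrac16(c+x_0x-2x^2).
\]
So $r$ has eigenvalue $\frac1{12}(4x-x_0)$ on $\D$ and
$(k-\frac\eps2P)/w$ on $\D^\perp$. Equation \eqref{E2} then holds identically
on $\D$. On $\D^\perp$ it reads $k-\frac\eps2P=\frac1{12}(2x+x_0)w$, that is,
$k=\frac\eps{12}(c-x_0^2)$.

\smallskip
(iii) $\Rightarrow$ (i). The local Killing fields of $g_\Sigma$ are
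hamiltonian, so they lift to vector fields preserving $x$ and $\theta$.
Together with $\partial/\partial t$, the lifts span a four-dimensional
algebra of Killing fields, transitive on the level sets of $x$.

\smallskip
For the converse, define $J$ by declaring $dx/y+i\theta$ and $d\zeta$ to be
of type $(1,0)$. It is integrable because $d\theta$ is of type $(1,1)$, and
the K\"ahler form $dx\wedge\theta+w\,\omega_\Sigma$ of $\gb=x^2g$ is closed.
The function $x$ is a Killing potential for $\partial/\partial t$, and
\eqref{mu} holds with $s=cx_0$ and $24\mu=x_0x+c$. Formula \eqref{ddc} gives
$2\nu=\eps y/w$, which is \eqref{nu}. Thus \eqref{E1} holds, and \eqref{E2}
was checked above. By Lemma \ref{einstein}, $g$ is Einstein and
$\kappa=x^2\sigma=x^3$. Being affine in $x$, the function $\mu$ is a Killing
potential, so $g$ is self-dual by Lemma \ref{key}.
\end{proof}

\begin{rem}
The metrics \eqref{calabi} are the biaxial diagonal Bianchi metrics of
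\cite[Th.~1]{AG}. They are of class IX, II or VIII according as $k$ is
positive, zero or negative.
\end{rem}

\subsection{Generic metrics}

Suppose now that $g$ is not of cohomogeneity one. By Proposition
\ref{fields} and Theorem \ref{one}, $x_1=x$ and $x_2=\mu$ have independent
differentials on a dense open set, to which we restrict ourselves.

We first recall how momentum coordinates are obtained \cite{Gu,Ab}. Put
$X_i=\grad x_i$ and $H_{ij}=\ip{X_i,X_j}$. The fields $JX_1=K$ and $JX_2=L$
commute and are orthogonal to $X_1$ and $X_2$, since they preserve $x$ and
$\mu$. The four fields $X_i,JX_i$ preserve $J$, so they form a commuting
frame. In local coordinates with $X_i=\partial/\partial u_i$ and
$JX_i=\partial/\partial t_i$ we have $dx_i=\sum_jH_{ij}\,du_j$, whence
\begin{equation}\label{toric}
\gb=\sum_{i,j}\bigl(H^{ij}dx_i\,dx_j+H_{ij}\,dt_i\,dt_j\bigr),\qquad
H=\begin{pmatrix}A&B\\B&C\end{pmatrix}.
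\end{equation}
Here $H$ depends on $(x,\mu)$ only, $(H^{ij})=H^{-1}$, and
$X_i=\sum_jH_{ij}\,\partial/\partial x_j$. The relation $[X_1,X_2]=0$ reads
\begin{equation}\label{commute}
X_1(B)=X_2(A),\qquad X_1(C)=X_2(B).
\end{equation}
Conversely, let $H(x,\mu)$ be positive definite and satisfy \eqref{commute}.
Then there are coordinates $u_i$ with $X_i=\partial/\partial u_i$. For the
complex structure with holomorphic coordinates $u_j+it_j$, the metric
\eqref{toric} is K\"ahler, with $\omega=\sum dx_j\wedge dt_j$, and $x,\mu$
are Killing potentials with gradients $X_1,X_2$.

We now impose the conditions of Lemma \ref{einstein} on such a metric.
Equation \eqref{mu} prescribes the first entry of $H$:
\[
A=2x\mu-\tfrac1{12}(x^3+s),\qquad A_x=2\mu-\tfrac14x^2,\qquad A_\mu=2x .
\]
The volume form has constant density in the coordinates $(x_i,t_i)$, so that
$\Delta x=A_x+B_\mu$ and $\Delta\mu=B_x+C_\mu$. Thus \eqref{E1} says that
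$B_\mu=2\mu-\frac1{12}x^2$, that is,
\[
B=\mu^2-\tfrac1{12}x^2\mu+\beta(x)
\]
for some function $\beta$. Put $m=\mu-6\beta'/x$, so that $B_x=-\frac16xm$.
The first equation in \eqref{commute} is $AB_x+B(B_\mu-A_x)=2xC$, that is,
\[
12\,C=xB-mA .
\]
It follows that $12\,C_\mu=\frac s{12}-2xm$, and so
$\Delta\mu=\frac s{144}-\frac13x\mu+2\beta'$.

Both sides of \eqref{E2} are $J$-invariant, so it is enough to contract this
equation with $X_1$ and $X_2$. Since these fields commute,
$2\nabla dx(X_i,\cdot)=dH_{1i}$. By \eqref{bochner}, equation \eqref{E2} is
then equivalent to
\[
dH_{1i}-\bigl(2\mu+\tfrac1{12}x^2\bigr)dx_i=\tfrac x2\,d\Delta x_i,
\qquad i=1,2 .
\]
For $i=1$ both sides equal $2x\,d\mu-\frac13x^2dx$. For $i=2$ the equation is
\[
\bigl(\beta'-\tfrac16x\mu\bigr)dx-\tfrac16x^2d\mu
=\bigl(x\beta''-\tfrac16x\mu\bigr)dx-\tfrac16x^2d\mu .
\]
So \eqref{E2} reduces to $x\beta''=\beta'$, whose solutions are
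$\beta=a+bx^2$. In particular $m=\mu-12b$.

The second equation in \eqref{commute} is now automatic. Indeed $X_1(x)=A$
and $X_1(m)=B$, so that
\begin{align*}
12\,X_1(C)&=x\,X_1(B)-m\,X_1(A)\\
&=x\bigl(BB_\mu-\tfrac16xmA\bigr)
 -m\bigl(AB_\mu-\tfrac16x^2A+2xB\bigr)\\
&=(xB-mA)B_\mu-2xmB=12\,(CB_\mu+BB_x)=12\,X_2(B).
\end{align*}

Every step above is an equivalence. Hence, for any $s,a,b$, the matrix $H$
just found defines a K\"ahler metric satisfying \eqref{mu}, \eqref{E1} and
\eqref{E2} wherever $x\neq0$ and $H>0$. By Lemma \ref{einstein},
$g=x^{-2}\gb$ is Einstein, with $\kappa=x^3$. Since $\mu$ is a Killing
potential, $g$ is self-dual by Lemma \ref{key}. Since the invariants $x$ and
$\mu$ are independent, $g$ is neither locally symmetric nor of cohomogeneity
one. We have proved:

\begin{theo}\label{two}
Let $(M,g,J)$ be a self-dual Einstein Hermitian $4$-manifold with scalar
curvature $s$, neither locally symmetric nor of cohomogeneity one. Then $g$
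admits two commuting Killing fields, independent on a dense open set. Near
each point of this set $g=x^{-2}\gb$, where $\gb$ is given by \eqref{toric}
with $(x_1,x_2)=(x,\mu)$ and
\begin{equation}\label{ABC}
\begin{aligned}
A&=2x\mu-\tfrac1{12}(x^3+s),\\
B&=\mu^2-\tfrac1{12}x^2\mu+a+bx^2,\\
C&=\tfrac1{12}\bigl(xB-(\mu-12b)A\bigr),
\end{aligned}
\end{equation}
for some constants $a$ and $b$.

Conversely, for any constants $s,a,b$, these formulae define a self-dual
Einstein Hermitian metric with scalar curvature $s$ wherever $x\ne0$ and $H$
is positive definite. This metric is neither locally symmetric nor of
cohomogeneity one.
\end{theo}

\begin{rem}
(i) Such metrics exist for every $s$. At any $(x,\mu)$ with $x\ne0$ and
$A>0$, the constants $a,b$ can be chosen to give $B$ and $C$ arbitrary
values. Different triples $(s,a,b)$ give non-isometric metrics, because $x$,
$\mu$ and $B=\ip{dx,d\mu}$ are invariants of $g$.

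(ii) The local Killing fields of $g$ are exactly the constant combinations of
$K$ and $L$. Indeed, a Killing field preserves $x$, $\mu$ and $J$. At a given
generic point it therefore agrees with such a combination. The difference is
a Killing field which vanishes at that point and commutes with the frame
$X_i,JX_i$, so it is zero.
\end{rem}

To finish, we pass to the coordinates of \cite[Th.~2 and Lemma~3]{AG}. Since
$A_\mu=2x\neq0$, we may use $y=A$ as a coordinate in place of $\mu$.

\begin{lemma}\label{dictionary}
In the coordinates $x$, $y$, $t=t_1$, $z=t_2$, the metric of Theorem
\ref{two} is
\begin{equation}\label{agform}
g=\frac1y\Bigl[\frac{dx^2}{x^2}+\frac{\eta^2}{q^2}
+\frac{q^2y^4}{x^6}\,dz^2+\frac{y^2}{x^2}(dt+h\,dz)^2\Bigr],
\end{equation}
where, with $f(x)=ax^2+bx^4-\frac1{576}(x^6-s^2)$,
\begin{gather*}
\eta=\frac{dy}{2y}-\Bigl(p-\frac{x^3-s}{24y}+\frac12\Bigr)\frac{dx}x,
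\qquad h=\frac{yp}{x^2}+\frac x{24},\\
p=\frac f{y^2}-\frac{x^3-s}{24y}+\frac14,\\
q^2=\frac1{y^2}\Bigl[\frac x2f'-f+\Bigl(\frac{x^3-s}{24}\Bigr)^2\Bigr]
-\frac{x^3}{24y}-p^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $h=B/y$ and $\delta=\det H$. Completing the squares in \eqref{toric}
gives
\[
\gb=\frac{dx^2}y+\frac y\delta(d\mu-h\,dx)^2+\frac\delta y\,dz^2
+y\,(dt+h\,dz)^2 .
\]
This yields \eqref{agform} with $q^2=x^4\delta/y^4$ and
$\eta=\frac xy(d\mu-h\,dx)$. Define $p=x^2B/y^2-x^3/(24y)$, so that $h$ is as
stated. By \eqref{mu} we have $x\mu=\frac12y+\frac1{24}(x^3+s)$. Substituting
this and its differential gives the formula for $\eta$, and also
\[
x^2B=\bigl(x\mu-\tfrac1{24}x^3\bigr)^2-\tfrac1{576}x^6+ax^2+bx^4
=\tfrac14y^2+\tfrac1{24}sy+f,
\]
which is the formula for $p$. Finally, by the last line of \eqref{ABC},
\begin{align*}
q^2&=\frac{x^4C}{y^3}-\Bigl(p+\frac{x^3}{24y}\Bigr)^2
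=\frac{x^6}{576y^2}-\frac{x^4(\mu-12b)}{12y^2}-p^2\\
&=\frac1{y^2}\Bigl[bx^4-\frac{x^6}{576}-\frac{sx^3}{288}\Bigr]
-\frac{x^3}{24y}-p^2,
\end{align*}
and the bracket equals $\frac x2f'-f+\frac1{576}(x^3-s)^2$.
\end{proof}

\end{document}
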